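\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\I}{\mathtt{I}}
\newcommand{\J}{\mathtt{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ZI}{\mathbb{Z}_f^{\mathtt{I}}}
\newcommand{\FI}{(\mathbb{F}_p)_f^{\mathtt{I}}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Weight modules over arbitrary fields]{Weight modules over Weyl algebras\\ of arbitrary infinite rank over arbitrary fields}
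\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weight modules over the Weyl algebra attached to any field $\Bbbk$ and any infinite set $\I$.
In characteristic zero we classify the simple modules and describe the blocks with no hypothesis on
$\Bbbk$ or $\I$. In characteristic $p$ we identify each block with the module category of an explicit
tensor product of cyclic algebras. We deduce that a central character of a block belongs either to exactly
one simple module or to a wild family of simple modules, and we find all pairs $(\Bbbk,\I)$ for which the
second case never occurs. For algebraically closed $\Bbbk$ these are the pairs with $|\I|<|\Bbbk|$.\\

\noindent 2020 MSC: 16S32, 16D60, 16G60, 17B10
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Weyl algebras in infinitely many variables underlie free field realizations of affine Lie algebras, such as
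that of Wakimoto \cite{W}, and enter the study of bounded modules over direct limit Lie algebras \cite{GP}.
Such an algebra $A$ is determined by a field $\Bbbk$ and an infinite set $\I$ of indices. Its weight modules
are the modules which are semisimple over the subalgebra $A_0$ generated by the Euler operators.

Weight modules over generalized Weyl algebras \cite{Ba} of finite rank were studied in \cite{DGO,BB}.
Bekkert, Benkart and Futorny \cite{BBF} treated countable $\I$ over any field, for those orbits of weights
which contain no break or contain a so-called maximal break. In positive characteristic they reduce the problem
to modules over certain skew polynomial algebras. Futorny, Grantcharov and Mazorchuk \cite{FGM} classified
all simple weight modules and described all blocks under three hypotheses: $\Bbbk$ is algebraically closed,
$\mathrm{char}\,\Bbbk=0$, and $|\I|<|\Bbbk|$. The last one excludes, for instance, every countable field.

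In this paper we drop all three hypotheses. In characteristic zero the other two turn out to be unnecessary.
Residue fields of $A_0$ may now be transcendental, but a simple weight module is still determined by any one of
its weights and has all multiplicities equal to one (Theorem~\ref{thm0}), and the blocks are still Koszul
(Theorem~\ref{blocks0}). Most of the paper concerns characteristic $p$, where the answer is different. Each block
is governed by an elementary abelian $p$-group $G$ which stabilizes a weight, and Theorem~\ref{blocksp} describes the
block by a tensor product of $\dim G$ cyclic algebras of degree $p$. Our main result is Theorem~\ref{main}. If $G$ is finite,
the simple modules of the block correspond bijectively to the maximal ideals of an explicit commutative ring. If $G$ is
infinite, the block contains, as a full subcategory closed under subquotients, the category of finite dimensional modules over any
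finitely generated free algebra over a certain field. Thus already the classification of \emph{simple} weight modules with finite multiplicities is wild.
Theorem~\ref{criterion} shows that wildness is absent exactly when $|\I|<|\Bbbk|$ and every finite extension of
$\Bbbk$ has at most one cyclic extension of degree $p$. For countable $\I$ we also parametrize the simple modules in the wild case,
by graded modules over a free algebra (Proposition~\ref{countable}). For uncountable $\I$ we determine the algebra that governs the wild case,
but we do not list its simple modules.

Section~\ref{s3} follows the method of \cite{FGM} once Lemma~\ref{free} is available. Theorem~\ref{blocksp}
is an infinite rank relative of the Azumaya property of Weyl algebras \cite{Re}, and the dichotomy in Theorem~\ref{main} is analogous to Glimm's
theorem on $C^*$-algebras \cite{Gl}. We use dual bases in the sense of Mackey \cite{Ma} and an absorption property of
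infinite matrix algebras from \cite{BGMV}. The direct limits in Section~\ref{s5} are of the kind that appears in Smith's work \cite{Sm} and, for
operator algebras, in \cite{FNW}.

\section{Generalities}\label{s2}

\subsection{The Weyl algebra}\label{s2.1}

Let $\Bbbk$ be a field and $\I$ an infinite set. The $\Bbbk$-algebra $A$ has generators $X_i,Y_i$, $i\in\I$, and relations
\begin{displaymath}
[X_i,X_j]=[Y_i,Y_j]=0,\qquad [Y_i,X_j]=\delta_{i,j}.
\end{displaymath}
The elements $t_i:=X_iY_i$ generate a polynomial algebra $A_0$. We write $\ZI$ and $\FI$ for the groups of finitely
supported vectors over $\mathbb{Z}$ and $\mathbb{F}_p$, and $\be_i$ for their standard basis vectors. For $\bv\in\ZI$ put
$\bX_{\bv}:=\prod_{v_i>0}X_i^{v_i}\prod_{v_i<0}Y_i^{-v_i}$. The algebra $A$ is $\ZI$-graded, its component of degree $\bv$ is
a free right $A_0$-module with basis $\bX_{\bv}$, and
\begin{equation}\label{shift}
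f(\mathbf{t})\bX_{\bv}=\bX_{\bv}f(\mathbf{t}+\bv),\qquad f\in A_0.
\end{equation}
Infinite tensor products of algebras are understood as direct limits of finite ones.

\subsection{Weights and their stabilizers}\label{s2.2}

A \emph{weight} is a maximal ideal of $A_0$. Given a weight $\m$, we always write $K:=A_0/\m$ and denote by
$\bl=(\lambda_i)\in K^{\I}$ the image of $\mathbf{t}=(t_i)$. Thus $K=\Bbbk[\lambda_i:i\in\I]$, and every field which is
generated as a $\Bbbk$-algebra by at most $|\I|$ elements arises in this way. If $|\I|<|\Bbbk|$, such a field is
algebraic over $\Bbbk$: its dimension is at most $|\I|$, while for transcendental $z$ the elements $(z-c)^{-1}$, $c\in\Bbbk$,
are linearly independent. If $|\I|\geq|\Bbbk|$, the field $\Bbbk(z)$ occurs.

The group $\ZI$ acts on weights by
\begin{displaymath}
\m+\bv:=\{f\in A_0: f(\bl+\bv)=0\}.
\end{displaymath}
Let $H$ be the stabilizer of $\m$. A vector $\bv$ lies in $H$ if and only if $K$ has a $\Bbbk$-automorphism $\tau_{\bv}$
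such that $\tau_{\bv}(\lambda_i)=\lambda_i+v_i$ for all $i$. The following fact is stated without proof, for countable $\I$,
in \cite[Section~2]{BBF}.

\begin{lemma}\label{free}
If $\mathrm{char}\,\Bbbk=0$, then $H=0$.
\end{lemma}

\begin{proof}
Let $\bv\in H$ and let $K'$ be the fixed field of $\tau_{\bv}$. It contains $\Bbbk$ and all but finitely many $\lambda_i$.
Hence the field $K$ is a finitely generated $K'$-algebra, so $[K:K']<\infty$ by Zariski's lemma \cite[Proposition~7.9]{AM}.
Therefore $\tau_{\bv}^n=\mathrm{id}$ for some $n>0$. This gives $nv_i=0$ in $\Bbbk$ for all $i$, that is, $\bv=0$.
\end{proof}

\subsection{Weight modules}\label{s2.3}

For an $A$-module $M$ put $M_{\m}:=\{x\in M:\m x=0\}$. We call $M$ a \emph{weight module} if $M=\bigoplus_{\m}M_{\m}$.
The \emph{multiplicity} of $\m$ in $M$ is $\dim_K M_{\m}$, and the \emph{support} of $M$ is the set of weights of nonzero
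multiplicity. By \eqref{shift} we have $\bX_{\bv}M_{\m}\subset M_{\m+\bv}$. So the category of weight modules is the
direct sum, over the orbits of $\ZI$, of the \emph{blocks} $\W_{\m}$ of modules supported in the orbit of $\m$.
Since $Y_iX_i=t_i+1$ and $X_iY_i=t_i$, we have
\begin{equation}\label{step}
X_i:M_{\m+\bv}\to M_{\m+\bv+\be_i}\ \text{ is bijective if }\ \lambda_i+v_i\neq-1.
\end{equation}
This bijection is semilinear over an isomorphism of residue fields, so the two multiplicities are then equal.

The module $P(\m):=A/A\m=\bigoplus_{\bv}\bX_{\bv}K$ lies in $\W_{\m}$, the summand $\bX_{\bv}K$ having weight $\m+\bv$.
It is projective in $\W_{\m}$, because
\begin{equation}\label{hom}
\mathrm{Hom}_A(P(\m),M)\cong M_{\m}.
\end{equation}

\section{Characteristic zero}\label{s3}

In this section $\mathrm{char}\,\Bbbk=0$.

\subsection{Simple weight modules}\label{s3.1}

Fix a weight $\m$ and put $\J:=\{i:\lambda_i\in\mathbb{Z}\}$. For $\bv\in\ZI$ let $U(\bv)$ be the finite set of all
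$i\in\J$ for which exactly one of the integers $\lambda_i$, $\lambda_i+v_i$ is negative. Put
$\overline{\m}:=\{\m+\bv:U(\bv)=\varnothing\}$.

Let $L(\m)$ be the $K$-vector space with a basis of formal monomials $\mathbf{x}^{\boldsymbol{\nu}}$, where
$\boldsymbol{\nu}=\bl+\bv$ and $U(\bv)=\varnothing$. Define
\begin{displaymath}
X_i\mathbf{x}^{\boldsymbol{\nu}}=\mathbf{x}^{\boldsymbol{\nu}+\be_i},\qquad
Y_i\mathbf{x}^{\boldsymbol{\nu}}=\nu_i\mathbf{x}^{\boldsymbol{\nu}-\be_i},
\end{displaymath}
where monomials outside the basis are read as zero. The relations of $A$ hold, since in each variable this is the usual action on
$x^{\lambda_i}K[x^{\pm1}]$, on $K[x]$, or on $K[x^{\pm1}]/K[x]$.

\begin{theorem}[Classification in characteristic zero]\label{thm0}
The module $L(\m)$ is a simple weight module with support $\overline{\m}$, in which every weight of $\overline{\m}$ has multiplicity one.
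Every simple weight module is isomorphic to some $L(\m)$, and $L(\m)\cong L(\n)$ if and only if $\n\in\overline{\m}$.
\end{theorem}

\begin{proof}
An element $f\in A_0$ acts on $\mathbf{x}^{\bl+\bv}$ by the scalar $f(\bl+\bv)$. Hence $K\mathbf{x}^{\bl+\bv}$ is a simple $A_0$-module
of weight $\m+\bv$. These weights are distinct by Lemma~\ref{free}, so every submodule is a sum of such lines. Any two basis
monomials are joined by a sequence of steps $\pm\be_i$ inside the basis, and each step is made by $X_i$ or $Y_i$ with a
nonzero coefficient. So $L(\m)$ is simple.

By Lemma~\ref{free}, $P(\m)_{\m}$ is a simple $A_0$-module. It generates $P(\m)$, so proper submodules of $P(\m)$ have
no vectors of weight $\m$, and their sum is proper. Thus $P(\m)$ has a unique simple quotient. By \eqref{hom}, $L(\m)$ is therefore the
only simple weight module whose support contains $\m$. The remaining claims follow.
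\end{proof}

\begin{example}
{\rm
Let $\Bbbk=\overline{\mathbb{Q}}$ and $\I=\mathbb{N}$, and let $\bl$ enumerate $\Bbbk(z)$. In the resulting module $L(\m)$ some $t_i$ have
no eigenvectors with eigenvalue in $\Bbbk$, and $\End_A(L(\m))\cong\Bbbk(z)$.
}
\end{example}

\subsection{Description of the blocks}\label{s3.2}

Let $C$ be the $K$-linear category whose objects are the finite subsets of $\J$, in which the morphisms from $U$ to $W$ form a line
$Ka_{W,U}$, and
\begin{displaymath}
a_{W',W}\,a_{W,U}=\begin{cases}a_{W',U},&(U\triangle W)\cap(W\triangle W')=\varnothing;\\0,&\text{otherwise}.\end{cases}
\end{displaymath}
This is the category $C_{\J}$ of \cite{FGM}, taken over $K$. It is a tensor product of copies of the path category of the oriented cycle
with two vertices, modulo the paths of length two.

\begin{theorem}\label{blocks0}
The block $\W_{\m}$ is equivalent to the category of $C$-modules, and $C$ is Koszul.
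\end{theorem}

\begin{proof}
For $M\in\W_{\m}$, let $f(\bl+\bv)\in K$ act on $M_{\m+\bv}$ as $f\in A_0$ does. By Lemma~\ref{free} this is a well defined
$K$-structure on $M$. All homomorphisms are $K$-linear, and so are $X_i$ and $Y_i$, by \eqref{shift}. Hence $\W_{\m}$ is the
category of modules over the following $K$-linear category $\mathcal{C}$. Its objects are the vectors $\bv\in\ZI$, and it is generated by arrows
$X_i:\bv\to\bv+\be_i$ and $Y_i:\bv\to\bv-\be_i$. Arrows with different indices commute, and $X_iY_i=\lambda_i+v_i$,
$Y_iX_i=\lambda_i+v_i+1$ at $\bv$. The space $\mathcal{C}(\bv,\bw)$ is spanned by $\bX_{\bw-\bv}$, which is nonzero as it acts
nontrivially on $P(\m+\bv)$.

As in \eqref{step}, the objects $\bv$ and $\bw$ are isomorphic if $U(\bv)=U(\bw)$. For a finite $U\subset\J$ let $\bv^U$ be supported on $U$, with
$\lambda_i+v^U_i=-1$ if $i\in U$, $\lambda_i\geq0$, and $\lambda_i+v^U_i=0$ if $i\in U$, $\lambda_i<0$. Then $U(\bv^U)=U$, so $\mathcal{C}$ is
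equivalent to its full subcategory on the objects $\bv^U$. Put $a_{W,U}:=\bX_{\bv^W-\bv^U}$. If $U\triangle W$ and $W\triangle W'$ are
disjoint, then $a_{W',W}a_{W,U}=a_{W',U}$. If both contain $i$, then the $i$-th coordinate crosses between $-1$ and $0$ and
returns, so the product is zero. Hence this subcategory is $C$.

Koszulity is \cite[Proposition~11]{FGM}. It is proved there by tensoring linear resolutions over the factors with two vertices,
and this works over any field.
\end{proof}

\section{Blocks in positive characteristic}\label{s4}

From now on $\mathrm{char}\,\Bbbk=p>0$, and $\wp(x):=x^p-x$. The elements $\xi_i:=X_i^p$ and $\eta_i:=Y_i^p$ are central in $A$, and
$\xi_i\eta_i=t_i(t_i-1)\cdots(t_i-p+1)=\wp(t_i)$. For a weight $\m$ we have $p\ZI\subset H$, and we put
\begin{displaymath}
G=G_{\m}:=H/p\ZI\subset\FI .
\end{displaymath}
This group acts faithfully on $K$ by the automorphisms $\tau_{\bg}$. Its fixed field $K_0$ contains the elements $c_i:=\wp(\lambda_i)$.

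\subsection{Reduction to one weight space}\label{s4.1}

By \eqref{shift}, $\m$ generates a two-sided ideal in the algebra $\bigoplus_{\bv\in H}\bX_{\bv}A_0$. The quotient is the $H$-graded algebra
\begin{displaymath}
E:=\bigoplus_{\bv\in H}\bX_{\bv}K,\qquad a\bX_{\bv}=\bX_{\bv}\tau_{\bv}(a)\quad\text{for }a\in K.
\end{displaymath}
It acts on $M_{\m}$ for every $M\in\W_{\m}$. Since $E=P(\m)_{\m}$, formula \eqref{hom} identifies $E$ with $\End_A(P(\m))^{\mathrm{op}}$.

\begin{lemma}\label{morita}
In a module from $\W_{\m}$ all weights of the orbit have the same multiplicity. The functor $M\mapsto M_{\m}$ is an equivalence from
$\W_{\m}$ to the category of $E$-modules.
\end{lemma}

\begin{proof}
Compare $\n=\m+\bv$ with $\n+\be_i$. If $\lambda_i+v_i\neq-1$, use \eqref{step}. Otherwise apply \eqref{step} to each of the $p-1$ steps from
$\n+\be_i$ to $\n+p\be_i=\n$. This proves the first claim. In particular, $M_{\m}=0$ implies $M=0$. So the cyclic projective module $P(\m)$
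is a generator of $\W_{\m}$, and the second claim follows by Morita theory.
\end{proof}

\subsection{Coordinates on the residue field}\label{s4.2}

The next lemma is what allows us to factor $E$ when $\I$ is uncountable or $G$ is infinite.

\begin{lemma}\label{dual}
There are a basis $(\bg^{\alpha})_{\alpha\in\Omega}$ of $G$ and elements $\mu_{\alpha}\in K$ such that
\begin{enumerate}[$($a$)$]
\item\label{dual.1} $\tau_{\bg^{\beta}}(\mu_{\alpha})=\mu_{\alpha}+\delta_{\alpha,\beta}$ for all $\alpha,\beta\in\Omega$;
\item\label{dual.2} the monomials $\prod_{\alpha}\mu_{\alpha}^{n_{\alpha}}$ with $0\leq n_{\alpha}<p$ form a $K_0$-basis of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first split $G$ into countable pieces. For $S\subset\I$ let $\bv|_S$ be the vector obtained from $\bv$ by replacing the coordinates
outside $S$ with zero. Call $S$ \emph{splitting} if $\bg|_S\in G$ for all $\bg\in G$. Splitting sets are closed under complements and
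finite intersections. They are closed under arbitrary intersections as well, because each $\bg$ has finite support.

For every $\bv\in\FI\setminus G$ choose $f_{\bv}\in\m$ with $f_{\bv}(\bl+\bv)\neq0$. Call $S$ \emph{closed} if, for each $\bv\notin G$
supported in $S$, the polynomial $f_{\bv}$ involves only variables indexed by $S$. A countable set supports only countably many vectors.
So, adding variables in countably many rounds, we find a countable closed set containing any given index. A closed set $S$ is splitting. Indeed, if
$\bg\in G$ and $\bv:=\bg|_S\notin G$, then $f_{\bv}(\bl+\bv)=f_{\bv}(\bl+\bg)=0$, which is false. It follows that the minimal nonempty splitting sets are
countable and form a partition of $\I$. Hence $G=\bigoplus_S G_S$, where $S$ runs over these sets and $G_S$ consists of the vectors in $G$ supported in $S$.

Fix $S$, and let $G_S^{\vee}$ be the space of linear forms on $G_S$ spanned by the coordinate functions $\bg\mapsto g_i$, $i\in S$.
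The spaces $G_S$ and $G_S^{\vee}$ are at most countable and their pairing is nondegenerate. So they have dual bases, by the following argument of Mackey \cite{Ma}.
Suppose that finitely many $\bg^k,\ell_k$ with $\ell_k(\bg^j)=\delta_{k,j}$ have been found, and that $\bg$ is outside the span of the $\bg^k$.
Replace $\bg$ by $\bg-\sum_k\ell_k(\bg)\bg^k$, choose $\ell$ with $\ell(\bg)=1$, and replace $\ell$ by $\ell-\sum_k\ell(\bg^k)\ell_k$. This
adds a new pair. The same step can be started from a linear form, and alternating the two steps exhausts both spaces.

Taking the union over $S$, we obtain a basis $(\bg^{\alpha})$ of $G$ and linear forms $\ell_{\alpha}(\bg)=\sum_i\ell_{\alpha,i}g_i$, each a finite sum,
with $\ell_{\alpha}(\bg^{\beta})=\delta_{\alpha,\beta}$. Moreover, each coordinate function on $G$ is a finite combination of the $\ell_{\alpha}$.
Hence, for each $i$, only finitely many $g_i^{\alpha}$ are nonzero. Put $\mu_{\alpha}:=\sum_i\ell_{\alpha,i}\lambda_i$. Then \eqref{dual.1} holds.
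Consequently $\wp(\mu_{\alpha})$ and the finite sums $\lambda_i-\sum_{\alpha}g_i^{\alpha}\mu_{\alpha}$ are $G$-invariant, so the monomials in \eqref{dual.2}
span $K$ over $K_0$. By \eqref{dual.1}, any $n$ of the $\mu_{\alpha}$ generate an extension of $K_0$ with at least $p^n$ automorphisms, hence of degree at least $p^n$.
So the monomials are linearly independent.
\end{proof}

\subsection{Description of the blocks}\label{s4.3}

For a commutative ring $Z$ of characteristic $p$, an element $a\in Z$ and a unit $b\in Z$, let $[a,b)_Z$ be the $Z$-algebra with
generators $\mu,u$ and relations
\begin{displaymath}
\wp(\mu)=a,\qquad u^p=b,\qquad \mu u=u(\mu+1).
\end{displaymath}
If $Z$ is a field, this is a cyclic algebra. In particular it is central simple of degree $p$, see \cite[Section~2.5]{GS}. We take
\begin{displaymath}
Z:=K_0[\xi_i,\eta_i:i\in\I]/(\xi_i\eta_i-c_i:i\in\I),\qquad a_{\alpha}:=\wp(\mu_{\alpha}),\qquad b_{\alpha}:=\prod_i\xi_i^{g_i^{\alpha}},
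\end{displaymath}
where exponents from $\mathbb{F}_p$ are represented by $0,1,\dots,p-1$. If $g_i^{\alpha}\neq0$, then $\lambda_i$ is not $G$-invariant. In that case
$\lambda_i\notin\mathbb{F}_p$, so $c_i\neq0$ and $\xi_i$ is a unit of $Z$. Thus $b_{\alpha}$ is a unit.

\begin{theorem}\label{blocksp}
The center of $E$ is $Z$, and
\begin{displaymath}
E\cong\bigotimes_{\alpha\in\Omega}[a_{\alpha},b_{\alpha})_Z,
\end{displaymath}
the tensor product being taken over $Z$. The block $\W_{\m}$ is equivalent to the category of modules over this algebra.
\end{theorem}

\begin{proof}
There is an obvious homomorphism from $Z$ to the center of $E$. The ring $Z$ is spanned over $K_0$ by the monomials not divisible by any $\xi_i\eta_i$,
and their images are the elements $\bX_{p\bw}$, $\bw\in\ZI$. So $Z$ embeds in $E$, and $E':=\bigoplus_{\bw}\bX_{p\bw}K$ is isomorphic to $Z\otimes_{K_0}K$.

Put $u_{\alpha}:=\prod_iX_i^{g_i^{\alpha}}\in E$. These elements commute with each other and satisfy $u_{\alpha}^p=b_{\alpha}$, so they are units. By Lemma~\ref{dual}\eqref{dual.1},
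we have $\mu_{\alpha}u_{\beta}=u_{\beta}(\mu_{\alpha}+\delta_{\alpha,\beta})$. This gives a homomorphism from the tensor product to $E$. The products
$\prod u_{\alpha}^{m_{\alpha}}$ with $0\leq m_{\alpha}<p$ are homogeneous units whose degrees represent each coset of $p\ZI$ in $H$ once. Hence
they form a basis of $E$ as a right $E'$-module. By Lemma~\ref{dual}\eqref{dual.2}, the elements
$\prod u_{\alpha}^{m_{\alpha}}\prod\mu_{\alpha}^{n_{\alpha}}$ with $0\leq m_{\alpha},n_{\alpha}<p$ form a $Z$-basis of $E$. The corresponding elements span the
tensor product, so the homomorphism is bijective.

An element of $E$ which commutes with $K$ lies in $E'$. If it also commutes with all $u_{\alpha}$, then its coefficients lie in $K_0$. So the center is $Z$.
The last claim is Lemma~\ref{morita}.
\end{proof}

\begin{remark}
{\rm
The group $G$ need not be spanned by vectors $\be_i$. Suppose that $\theta\notin\Bbbk$ and $\wp(\theta)\in\Bbbk$. Take $\lambda_1=\lambda_2=\theta$ and all other
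$\lambda_i=0$. Then $G=\mathbb{F}_p(\be_1+\be_2)$ and $E$ is not commutative, although no $\be_i$ fixes $\m$. The algebras in
\cite[Proposition~3.12(2)]{BBF} are twisted only by those $\be_i$ which fix $\m$, so they do not account for such weights.
}
\end{remark}

\subsection{Central characters}\label{s4.4}

No restriction on $|\I|$ is needed for the following form of Schur's lemma.

\begin{lemma}\label{schur}
The annihilator in $Z$ of a simple $E$-module $L$ is a maximal ideal.
\end{lemma}

\begin{proof}
Let $z\in Z$ with $zL\neq0$, and let $0\neq x\in L$. Then $zx\neq0$, so $x=ezx$ for some $e\in E$. By Theorem~\ref{blocksp}, $e$ lies in a
subalgebra $E_1\supset Z$ which is a finitely generated $Z$-module. The finitely generated $Z$-module $M:=E_1x$ satisfies $zM=M$. By
\cite[Corollary~2.5]{AM}, we have $(1-zz')M=0$ for some $z'\in Z$. Hence $1-zz'$ annihilates $L=Ex$.
\end{proof}

We call a maximal ideal $\chi$ of $Z$ a \emph{central character} of the block, and write $F:=Z/\chi$. Let $\W_{\m,\chi}$ be the full
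subcategory of all $M\in\W_{\m}$ with $\chi M_{\m}=0$. It is equivalent to the category of modules over
\begin{displaymath}
E_{\chi}:=E/\chi E\cong\bigotimes_{\alpha\in\Omega}B_{\alpha},\qquad B_{\alpha}:=[a_{\alpha}+\chi,\,b_{\alpha}+\chi)_F.
\end{displaymath}
For $S\subset\Omega$ put $B_S:=\bigotimes_{\alpha\in S}B_{\alpha}$, with $B_{\varnothing}=F$. We call $\chi$ \emph{artinian} if
$B_{\Omega\setminus S}$ is a division algebra for some finite $S$, and \emph{wild} otherwise. Theorem~\ref{main} will show that this does not depend on the choices made
in Lemma~\ref{dual}.

\section{Simple modules in positive characteristic}\label{s5}

\subsection{The algebras $E_{\chi}$}\label{s5.1}

In this and the next subsection tensor products are over $F$. Let $R:=M_p(F)^{\otimes\mathbb{N}}$. If $B$ is a finite dimensional central simple $F$-algebra whose degree is a power of $p$, then
\begin{equation}\label{absorb}
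R\otimes B\cong R.
\end{equation}
This is recorded in \cite[Section~2]{BGMV}. To see it for $B\neq F$, note that $B\otimes B^{\mathrm{op}}$ is a tensor power of $M_p(F)$. So
$R\cong B^{\otimes\mathbb{N}}\otimes(B^{\mathrm{op}})^{\otimes\mathbb{N}}$, which is unchanged by one more factor $B$.

\begin{proposition}\label{structure}
\begin{enumerate}[$($a$)$]
\item\label{structure.1} If $\chi$ is artinian, then $E_{\chi}$ is a simple artinian ring.
\item\label{structure.2} If $\chi$ is wild, then $E_{\chi}\cong M_p(F)^{\otimes\Sigma}\otimes D$ for an infinite set $\Sigma$ and a central division $F$-algebra $D$.
If, moreover, $\Omega$ is countable, then $E_{\chi}\cong R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Being a directed union of simple algebras, $E_{\chi}$ is simple. In case \eqref{structure.1} it has finite dimension over the division ring
$B_{\Omega\setminus S}$, so it is artinian.

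Now let $\chi$ be wild. By Zorn's lemma choose a maximal family $\Sigma$ of pairwise disjoint finite sets $S\subset\Omega$ for which $B_S$ is not a division algebra.
Let $\Omega'$ be the complement of their union. By maximality, $D:=B_{\Omega'}$ is a directed union of central division algebras, hence a central division algebra.
As $\chi$ is wild, $\Sigma$ is infinite. For $S\in\Sigma$, Wedderburn's theorem gives $B_S\cong M_p(F)\otimes B'_S$ with $B'_S$ central simple of $p$-power
degree. Since $|\Sigma\times\mathbb{N}|=|\Sigma|$, we have $M_p(F)^{\otimes\Sigma}\cong R^{\otimes\Sigma}$. Thus, by \eqref{absorb},
\begin{displaymath}
\bigotimes_{S\in\Sigma}B_S\cong\bigotimes_{S\in\Sigma}(R\otimes B'_S)\cong R^{\otimes\Sigma}\cong M_p(F)^{\otimes\Sigma}.
\end{displaymath}
If $\Omega$ is countable, then so are $\Sigma$ and $\Omega'$. In that case each $B_{\alpha}$, $\alpha\in\Omega'$, can be absorbed into its own copy of $R$.
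\end{proof}

\subsection{Embedding modules over free algebras}\label{s5.2}

Let $\Sigma$ be an infinite set, $D$ a division $F$-algebra, and
\begin{displaymath}
B:=\Big(\bigotimes_{\sigma\in\Sigma}\End_F(Q_{\sigma})\Big)\otimes D,\qquad \dim_FQ_{\sigma}=p.
\end{displaymath}
Fix $r\geq1$, and let $\mathcal{F}_r(D)$ be the category of modules over $D\otimes F\langle y_1,\dots,y_r\rangle$ which have finite dimension over $D$.
We read the index of $y_n$ modulo $r$.

Write $\Sigma=\Sigma'\sqcup\{1,2,\dots\}$, and choose linearly independent $e_{\sigma},e'_{\sigma}\in Q_{\sigma}$. Let $W_0$ be the direct limit of the finite
tensor products of the $Q_{\sigma}$, $\sigma\in\Sigma'$, along the maps that insert the vectors $e_{\sigma}$. Put $W_n:=W_0\otimes Q_1\otimes\dots\otimes Q_n$. Let $B_{(n)}\subset B$ be
generated by $D$ and the factors indexed by $\Sigma'\cup\{1,\dots,n\}$. For $V\in\mathcal{F}_r(D)$ consider the injective $B_{(n-1)}$-linear maps
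\begin{equation}\label{transition}
W_{n-1}\otimes V\to W_n\otimes V,\qquad w\otimes v\mapsto w\otimes e_n\otimes v+w\otimes e'_n\otimes y_nv.
\end{equation}
Their direct limit $\Phi(V)$ is a module over $B=\bigcup_nB_{(n)}$.

\begin{proposition}\label{embedding}
The functor $\Phi$ is exact and fully faithful, and every submodule of $\Phi(V)$ equals $\Phi(V')$ for a submodule $V'$ of $V$.
\end{proposition}

\begin{proof}
Clearly $\Phi$ is exact and sends nonzero modules to nonzero modules, so it is faithful. The space $W_n$ is a directed union of finite tensor products, and the
corresponding matrix subalgebra of $B_{(n)}$ acts on each of them as its full endomorphism algebra. Hence every $B_{(n)}$-submodule of $W_n\otimes V$ has the form
$W_n\otimes V_n$ for a $D$-subspace $V_n$ of $V$.

Let $M$ be a submodule of $\Phi(V)$, and write $M\cap(W_n\otimes V)=W_n\otimes V_n$. Since $e_n$ and $e'_n$ are independent, \eqref{transition} gives
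$V_{n-1}+y_nV_{n-1}\subset V_n$. As $\dim_DV<\infty$, the $V_n$ are eventually equal to one subspace $V'$. Each generator occurs as $y_n$ for infinitely many $n$, so $V'$ is a submodule.
We have $M=\Phi(V')$.

Finally, let $f:\Phi(V)\to\Phi(\widetilde{V})$ be a homomorphism. Its graph is $\Phi(V')$ for some submodule $V'\subset V\oplus\widetilde{V}$. Let $\pi$ and $\widetilde{\pi}$ be
the projections of $V'$ to $V$ and $\widetilde{V}$. Since $\Phi(\pi)$ is bijective and $\Phi$ is exact and faithful, $\pi$ is bijective. So $f=\Phi(\widetilde{\pi}\pi^{-1})$.
\end{proof}

\subsection{Simple weight modules}\label{s5.3}

Let $\chi_1$ be the central character generated by all $\xi_i-1$ and $\eta_i-c_i$. Its residue field is $K_0$.

\begin{theorem}[Classification in characteristic $p$]\label{main}
Every simple module in $\W_{\m}$ is supported on the whole orbit of $\m$ and lies in $\W_{\m,\chi}$ for a unique $\chi$. Moreover:
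\begin{enumerate}[$($a$)$]
\item\label{main.1} If $\chi$ is artinian, then $\W_{\m,\chi}$ is semisimple and has exactly one simple module $L(\m,\chi)$, up to isomorphism.
\item\label{main.2} If $\chi$ is wild, then there is a central division $F$-algebra $D$, equal to $F$ when $\I$ is countable, with the following property. For every $r$, the category
$\mathcal{F}_r(D)$ is equivalent to a full subcategory of $\W_{\m,\chi}$ closed under subquotients. In particular, nonisomorphic simple objects of $\mathcal{F}_r(D)$ give nonisomorphic simple weight modules, and there are infinitely many of these.
\item\label{main.3} If $G$ is finite, then $\chi\mapsto L(\m,\chi)$ is a bijection from the set of maximal ideals of $Z$ to the set of isomorphism classes of simple modules in $\W_{\m}$.
The weights of $L(\m,\chi)$ have multiplicity $[F:K_0]\cdot\mathrm{ind}(E_{\chi})$, where $\mathrm{ind}$ is the Schur index.
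\item\label{main.4} If $G$ is infinite, then $\chi_1$ is wild. For $\chi_1$ claim \eqref{main.2} holds with $D=K_0$, in such a way that a module of dimension $d$ goes to a module
in which all weights of the orbit have multiplicity $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence follows from Lemmas~\ref{morita} and \ref{schur}, and \eqref{main.1} from Proposition~\ref{structure}\eqref{structure.1}. Claim \eqref{main.2} follows from
Propositions~\ref{structure}\eqref{structure.2} and \ref{embedding}. For its last assertion, note that $M_d(F)$ is generated by two elements, so $\mathcal{F}_2(D)$ has a simple object of every
positive dimension $d$.

Let $G$ be finite. Then $\Omega$ is finite, so every $\chi$ is artinian. The algebra $E_{\chi}$ is central simple of degree $|G|$, so its simple module has dimension
$|G|\,\mathrm{ind}(E_{\chi})$ over $F$. Since $[K:K_0]=|G|$, we obtain \eqref{main.3}.

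Let $G$ be infinite and $\chi=\chi_1$. Then $F=K_0$, and all $b_{\alpha}$ become $1$. Let $\mu_{\alpha}$ act on the field $Q_{\alpha}:=K_0[\mu_{\alpha}]$ by multiplication, and let $u_{\alpha}$ act by
the automorphism $\mu_{\alpha}\mapsto\mu_{\alpha}-1$. The relations of $B_{\alpha}$ hold, so $B_{\alpha}\cong\End_{K_0}(Q_{\alpha})$ by simplicity and dimension. Thus $\chi_1$ is wild.
Apply Subsection~\ref{s5.2} with $\Sigma=\Omega$, $D=K_0$, $e_{\alpha}=1$ and $e'_{\alpha}=\mu_{\alpha}$. By Lemma~\ref{dual}\eqref{dual.2}, the spaces $W_n$ are identified with an increasing sequence of subfields
of $K$ whose union is $K$. The subfield $W_n\subset E_{\chi}$ acts on $W_n\otimes V$ by multiplication. The map \eqref{transition} becomes the inclusion followed by the $W_n$-linear operator $1+\mu_ny_n$.
The $r$ polynomials $\det_V(1+sy_j)\in K_0[s]$ are nonzero and the $\mu_n$ are pairwise distinct. So this operator is invertible for all $n$ beyond some $n_0$. A $W_{n_0}$-basis
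of $W_{n_0}\otimes V$ is therefore a $W_n$-basis of $W_n\otimes V$ for all $n\geq n_0$, and hence a $K$-basis of $\Phi(V)$. Thus $\dim_K\Phi(V)=\dim_{K_0}V$, which proves \eqref{main.4}.
\end{proof}

\subsection{The wild case in countable rank}\label{s5.4}

Let $\I$ be countable and $\chi$ wild. By Proposition~\ref{structure}, $\W_{\m,\chi}$ is equivalent to the category of $R$-modules. Smith \cite[Theorem~1.1]{Sm} identified the latter
with a quotient of the category of graded modules over $T:=F\langle z_1,\dots,z_p\rangle$, where $\deg z_k=1$. We prove directly the consequence of this for simple modules.

Call a graded $T$-module $V=\bigoplus_{n\geq0}V_n$ \emph{critical} if it is finitely generated and infinite dimensional, and all its nonzero graded submodules have finite codimension.
Call two graded modules \emph{equivalent} if their parts of degree $\geq n$ are isomorphic for some $n$. Let $Q=F^p$ have basis $e_1,\dots,e_p$, so that $R$ is the union of the algebras
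$R_n:=\End_F(Q^{\otimes n})$. Let $\Psi(V)$ be the direct limit of the $R_n$-modules $Q^{\otimes n}\otimes V_n$ along the maps
\begin{equation}\label{graded}
w\otimes v\mapsto\sum_{k=1}^pw\otimes e_k\otimes z_kv.
\end{equation}

\begin{proposition}\label{countable}
The construction $\Psi$ induces a bijection from equivalence classes of critical $T$-modules to isomorphism classes of simple modules in $\W_{\m,\chi}$.
\end{proposition}

\begin{proof}
Let $V$ be critical. No nonzero homogeneous element is killed by all $z_k$, so the maps \eqref{graded} are injective. Let $0\neq x\in Q^{\otimes m}\otimes V_m$, and write
$R_mx=Q^{\otimes m}\otimes V'$. Then $R_nx=Q^{\otimes n}\otimes(TV')_n$ for $n\geq m$. Hence $R_nx=Q^{\otimes n}\otimes V_n$ for all large $n$. This shows that $\Psi(V)$ is simple and that it determines
$V$ up to equivalence. Equivalent modules clearly have isomorphic images.

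Conversely, let $L=Rx$ be simple, and write $R_nx\cong Q^{\otimes n}\otimes V_n$. The inclusion $R_nx\subset R_{n+1}x$ is $R_n$-linear, so it has the form \eqref{graded} for some linear maps $z_k:V_n\to V_{n+1}$.
This makes $V$ a graded $T$-module generated by the line $V_0$, with all $V_n\neq0$ and $\Psi(V)\cong L$. If $V'$ is a nonzero graded submodule of $V$, then $\Psi(V')$ is a nonzero submodule of $L$, so it contains $x$.
Hence $V'_n=V_n$ for all large $n$, and $V$ is critical.
\end{proof}

\subsection{When wild characters are absent}\label{s5.5}

For a field $k$ of characteristic $p$ put $\rho(k):=\dim_{\mathbb{F}_p}k/\wp(k)$. We use two facts from Artin--Schreier theory. First, if $\wp(\theta)=d\in k\setminus\wp(k)$, then $k(\theta)/k$
is cyclic of degree $p$, and the kernel of $k/\wp(k)\to k(\theta)/\wp(k(\theta))$ is spanned by $d$. Second, if the elements $\wp(\theta_n)\in k$ are linearly independent modulo $\wp(k)$, then, for each $n$,
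some $k$-automorphism of $k(\theta_1,\theta_2,\dots)$ sends $\theta_n$ to $\theta_n+1$ and fixes the other $\theta_m$. Note also that $\rho(k)\leq1$ means that $k$ has at most one cyclic extension of degree $p$.

\begin{theorem}\label{criterion}
The following conditions on $\Bbbk$ and $\I$ are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{cr.1} For all $\m$ and $\chi$, the category $\W_{\m,\chi}$ has exactly one simple module, up to isomorphism.
\item\label{cr.2} The group $G_{\m}$ is finite for every weight $\m$.
\item\label{cr.3} $|G_{\m}|\leq p$ for every weight $\m$.
\item\label{cr.4} $|\I|<|\Bbbk|$, and $\rho(k)\leq1$ for every finite extension $k$ of $\Bbbk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions \eqref{cr.1} and \eqref{cr.2} are equivalent by Theorem~\ref{main}, and \eqref{cr.3} implies \eqref{cr.2}.

Assume \eqref{cr.4}. Then $K$ is algebraic over $\Bbbk$ by Subsection~\ref{s2.2}. Suppose that $\Omega$ contains two indices $\alpha\neq\beta$. The field $k:=\Bbbk(a_{\alpha},a_{\beta})\subset K_0$ is finite
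over $\Bbbk$. If $ma_{\alpha}+na_{\beta}=\wp(x)$ with $m,n\in\mathbb{F}_p$ and $x\in k$, then $m\mu_{\alpha}+n\mu_{\beta}\in x+\mathbb{F}_p$ is $G$-invariant, so $m=n=0$. Thus $\rho(k)\geq2$, a contradiction. This proves \eqref{cr.3}.

Now assume that \eqref{cr.4} fails. We construct a field $K_1$, generated as a $\Bbbk$-algebra by at most $|\I|$ elements, and $d_1,d_2,\ldots\in K_1$ which are linearly independent modulo $\wp(K_1)$.

If $|\I|\geq|\Bbbk|$, take $K_1=\Bbbk(z)$ and $d_n=z^{pn+1}$. Indeed, if $\wp(f)$ is a nonconstant polynomial, then $f$ is a polynomial, and $p$ divides the degree of $\wp(f)$.

Otherwise there is a finite extension $k_0$ of $\Bbbk$ with $\rho(k_0)\geq2$. Suppose that we have found a finite extension $k_n$ of $\Bbbk$ with $\rho(k_n)\geq n+2$ and elements $d_1,\dots,d_n$ independent modulo $\wp(k_n)$.
Extend them to an independent family $d_1,\dots,d_{n+1},d$, and put $k_{n+1}:=k_n(\theta)$, where $\wp(\theta)=d$. Then $d_1,\dots,d_{n+1}$ are independent modulo $\wp(k_{n+1})$. The trace $k_{n+1}\to k_n$ is
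surjective, commutes with $\wp$ and vanishes on $k_n$. So it induces a surjection $k_{n+1}/\wp(k_{n+1})\to k_n/\wp(k_n)$ whose kernel has dimension at least $\rho(k_n)-1$. Hence
$\rho(k_{n+1})\geq2\rho(k_n)-1\geq n+3$, and the construction continues. The field $K_1:=\bigcup_nk_n$ is algebraic and countably generated over $\Bbbk$, and has the required property.

In either case put $K:=K_1(\theta_1,\theta_2,\dots)$, where $\wp(\theta_n)=d_n$. Write $\I=\{1,2,\dots\}\sqcup\I'$ with $|\I'|=|\I|$. Put $\lambda_n:=\theta_n$, and let the $\lambda_i$, $i\in\I'$, generate the
$\Bbbk$-algebra $K_1$. Then $\bl$ generates the $\Bbbk$-algebra $K$, so it defines a weight $\m$. We have $\be_n\in G_{\m}$ for all $n$, so \eqref{cr.2} fails.
\end{proof}

In particular, the cardinality hypothesis of \cite{FGM}, which is superfluous in characteristic zero, is exactly the right one in characteristic $p$.

\begin{corollary}\label{closed}
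Let $\Bbbk$ be algebraically closed of characteristic $p$.
\begin{enumerate}[$($a$)$]
\item\label{closed.1} If $|\I|<|\Bbbk|$, then the simple weight modules are the modules
\begin{displaymath}
A\Big/\sum_{i\in\I}\big(A(t_i-\lambda_i)+A(X_i^p-q_i)+A(Y_i^p-q'_i)\big),
\end{displaymath}
where $\bl,\mathbf{q},\mathbf{q}'\in\Bbbk^{\I}$ satisfy $q_iq'_i=\wp(\lambda_i)$ for all $i$. All their weights have multiplicity one, and $(\bl+\FI,\mathbf{q},\mathbf{q}')$ is a complete invariant.
\item\label{closed.2} If $|\I|\geq|\Bbbk|$, then some $\W_{\m,\chi}$ is wild in the sense of Theorem~\ref{main}\eqref{main.2} and contains simple modules of every finite multiplicity $d\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case \eqref{closed.1}, Subsection~\ref{s2.2} gives $K=\Bbbk$, so $G=0$ and $E=Z$. It also gives $F=\Bbbk$ for every $\chi$. So $\chi$ is generated by elements $\xi_i-q_i$ and $\eta_i-q'_i$ as stated. The
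displayed module corresponds to $Z/\chi$ under the equivalence of Lemma~\ref{morita}, and Theorem~\ref{main}\eqref{main.3} applies. Claim \eqref{closed.2} follows from
Theorems~\ref{criterion} and \ref{main}\eqref{main.4}.
\end{proof}

\begin{example}
{\rm
Both kinds of characters can occur in one block, and multiplicities can be infinite. Let $|\I|\geq|\Bbbk|$, and let $K=\Bbbk(\theta_n,s_n:n\geq1)$ be a field of rational functions. Write
$\I=\{1,2,\dots\}\sqcup\I'$ as above and put $\lambda_n=\theta_n$. Let the $\lambda_i$, $i\in\I'$, list each element of $K_1:=\Bbbk(\wp(\theta_n),s_n:n\geq1)$ infinitely often. Then every $\tau_{\bg}$ fixes $K_1$ pointwise. So
$G$ has basis $\be_1,\be_2,\dots$, we may take $\mu_n=\theta_n$, and $K_0=K_1$. The character $\chi_1$ is wild. Define another character $\chi$, with residue field $K_0$, by sending $\xi_n$ to $s_n$ and $\xi_i$ to $1$ for $i\in\I'$; this determines the images of all $\eta_i$.
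Then $E_{\chi}$ is a central localization of the skew polynomial ring $\Bbbk[\theta_1,\theta_2,\dots][u_1,u_2,\dots]$, so it is a domain. Being locally finite dimensional over $K_0$, it is a division algebra. Hence $\chi$ is
artinian, and $L(\m,\chi)_{\m}\cong E_{\chi}$ has infinite dimension over $K$.
}
\end{example}

\end{document}
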